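\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ms}{\mathbb M^{d\times d}_{sym}}
\newcommand{\MD}{\mathbb M^{d\times d}_D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\hn}{\mathcal H^{d-1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ol}{\overline}
\newcommand{\dive}{\operatorname{div}}

\title[Approximable evolutions in plasticity with softening]
{A short existence proof for approximable quasistatic evolutions
in plasticity with softening}
\author{Claude}
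\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dal Maso, DeSimone, Mora, and Morini
on the existence of vanishing viscosity evolutions in small strain plasticity
with softening. The viscous problem is solved as a Lipschitz ordinary
differential equation. When its solutions are parametrized by the $L^1$ arc
length of the plastic variables, the displacements, the elastic strains, and
all the joint Young measures become equicontinuous. The limit evolution is
then given by the Arzel\`a--Ascoli theorem. Neither time discretization nor
a Helly theorem is needed.
\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} plasticity with softening, vanishing
viscosity, generalized Young measures, time rescaling.}

\tableofcontents

\section{Introduction}

A material \emph{softens} when its elastic domain contracts under plastic
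flow. In the small strain model considered here, the state of a body
$\Om\subset\R^d$ consists of a displacement $u$, an elastic strain $e$, a
trace-free plastic strain $p$, and a scalar internal variable $z$. The body is
loaded by a displacement $w(t)$ imposed on a part $\Ga_0$ of its boundary, and
its evolution is formally governed by
\begin{itemize}
\item[(sf1)] additive decomposition: $Eu=e+p$;
\item[(sf2)] constitutive equations: $\sigma=\C e$ and $\zeta=-V'(z)$;
\item[(sf3)] equilibrium: $\dive\sigma=0$;
\item[(sf4)] stress constraint and flow rule: $(\sigma_D,\zeta)\in K$, and
$(\dot p,\dot z)$ is an outer normal to $K$ at $(\sigma_D,\zeta)$.
\end{itemize}
Here $K$ is a compact convex set, and softening is expressed by the concavity
of $V$.

Dal Maso, DeSimone, Mora, and Morini \cite{DDMM} select solutions by replacing
(sf4) with
$$
\e(\dot p,\dot z)=(\sigma_D,\zeta)-P_K(\sigma_D,\zeta)\,,
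$$
where $P_K$ is the projection onto $K$, and letting $\e\to0$. In the limit $p$
and $z$ may oscillate and concentrate in space, and may jump in time. They are
therefore described by a compatible system of generalized Young measures
\cite{DDMM-Y}, a notion built on \cite{DM} and \cite{AB}. The limits are called
\emph{approximable quasistatic evolutions}. The main existence theorem,
\cite[Theorem~5.6]{DDMM}, states that such an evolution exists for all
compatible data. We prove it here under the same hypotheses
(Theorem~\ref{main}), together with the well-posedness of the viscous problem
on which it rests (Theorem~\ref{viscous}).

In \cite{DDMM} the viscous solutions are built from incremental minimum
problems, using primal and dual discrete energy estimates and a Cauchy estimate
for the interpolants. The limit of the plastic variables comes from a Helly
theorem for systems of Young measures \cite[Theorem~8.10]{DDMM-Y}. The limits
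of $u$ and $e$ are then identified at each time through the relaxed boundary
condition and a minimality property. This argument is repeated to prove left
continuity and to define $u$ and $e$ at the exceptional times.

We replace the first part by the Cauchy--Lipschitz theorem, and all the rest by
the Arzel\`a--Ascoli theorem. The energy balance bounds the $L^1$ length of the
curve $t\mapsto(p,z)$. If this length plus $t$ is taken as the new time, the
joint Young measures are Lipschitz for a metric inducing their weak$^*$
topology. A short lemma (Lemma~\ref{key}) shows that $u$ and $e$ are
equicontinuous as well. Hence all the unknowns have continuous limits.
Composing these with the left-continuous inverse of the limit time gives the
evolution at every time, with left continuity built in.

The two devices are known. The reduction of viscoplasticity to an ordinary
differential equation in a Hilbert space is classical; see Ionescu and Sofonea
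\cite{IS}. Arc-length rescaling of viscous solutions is due to Efendiev and
Mielke \cite{EM} and was developed in \cite{MRS}. The closest work is that of
Dal Maso, DeSimone, and Solombrino on Cam-Clay plasticity \cite{DDS1,DDS2},
where time is rescaled to make the plastic strain Lipschitz and the limit is
then read in the original time. The testing of Young measures against Lipschitz
functions comes from \cite{DDMM-Y}, and the energy balance from \cite{DDMM}.
What we add is the observation that one rescaling gives compactness for the
whole system of Young measures and for the elastic variables together.
Lemma~\ref{key}, which makes this possible, applies to increments the
orthogonality behind the uniqueness argument of \cite{DDMM}. Since these
increments have plastic parts that are small in the $L^1$ \emph{norm}, no
relaxed boundary condition is needed. No result of the papers mentioned so far
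is used in the proofs.

As a complement, which plays no role in the existence proof, we derive the
equilibrium condition, the stress constraint, the energy inequality, and the
kinematic admissibility of the limit (Theorem~\ref{properties}). This is
\cite[Theorem~5.4]{DDMM} with one qualification: we prove the relaxed Dirichlet
condition on the relative interior of $\Ga_0$, whereas it is stated there on
the closed set $\Ga_0$. Remark~\ref{edge} explains the difference.

\section{Notation and preliminary results}

\subsection{Mathematical preliminaries}
Let $\Om\subset\R^d$, $d\ge1$, be a bounded connected open set with Lipschitz
boundary and outer normal $n$. Let $\Ga_0\subset\partial\Om$ be closed, with
$\hn(\Ga_0)>0$. We write $\|\cdot\|_r$ for the $L^r$ norm and
$\langle\cdot,\cdot\rangle$ for duality products. The letter $C$ denotes
constants depending only on the data.

\medskip\noindent{\bf Matrices.}
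The symmetric matrices form the space $\Ms$, the trace-free ones form $\MD$,
and $\xi_D$ is the orthogonal projection of $\xi$ onto $\MD$. For $d=1$ we set
$\MD:=\R$, as in \cite{DDMM}. The colon and $\odot$ denote the scalar product
and the symmetrized tensor product.

\medskip\noindent{\bf Functions with bounded deformation.}
The space $BD(\Om)$ consists of the $u\in L^1(\Om;\R^d)$ whose symmetric
gradient $Eu$ is a bounded measure. We use four standard facts (see
\cite[Chapters~I and~II]{Tem}, and \cite{Bab,Cia,GS} for Lipschitz domains).
\begin{itemize}
\item[(a)] Closed balls of $BD(\Om)$ are compact in $L^1$. On them,
weak$^*$ convergence coincides with $L^1$ convergence.
\item[(b)] The trace is a bounded linear map from $BD(\Om)$ to
$L^1(\partial\Om;\R^d)$, and for $\phi\in C^1(\ol\Om;\Ms)$
$$
\int_\Om\phi:dEu+\langle\dive\phi,u\rangle
=\int_{\partial\Om}\phi:(u\odot n)\,d\hn\,.
$$
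\item[(c)] If $u\in BD(\Om)$ and $Eu\in L^2$, then $u\in H^1$.
\item[(d)] If $v\in H^1(\Om;\R^d)$ vanishes on $\Ga_0$, then
$\|v\|_1\le C\|Ev\|_1$ and $\|v\|_{H^1}\le C\|Ev\|_2$.
\end{itemize}

\medskip\noindent{\bf Generalized Young measures.}
Let $Y$ be a Euclidean space. Consider the continuous functions $f(x,y,\eta)$
on $\ol\Om\times Y\times\R$ that are positively one-homogeneous in $(y,\eta)$.
By restriction to the unit sphere $\mathbb S$ of $Y\times\R$ they form a
separable Banach space, isometric to $C(\ol\Om\times\mathbb S)$. Let
$\|\cdot\|_*$ be the norm of its dual. The set $GY(\ol\Om;Y)$ consists of the
positive elements $\mu$ of this dual that annihilate every $f$ vanishing on
$\{\eta\ge0\}$ and satisfy
$\langle\varphi(x)\eta,\mu\rangle=\int_\Om\varphi\,dx$ for every
$\varphi\in C(\ol\Om)$. It is weakly$^*$ closed, so its intersections with
closed balls are weakly$^*$ compact. Each $q\in L^1(\Om;Y)$ defines
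$\delta_q\in GY(\ol\Om;Y)$ by
$$
\langle f,\delta_q\rangle:=\int_\Om f(x,q(x),1)\,dx\,,
\qquad\text{and}\qquad \|\delta_q\|_*\le|\Om|+\|q\|_1\,.
$$

Lipschitz functions are dense in $C(\ol\Om\times\mathbb S)$, and their
homogeneous extensions are Lipschitz in $y$, uniformly in $(x,\eta)$. After
multiplication by small constants, we can thus choose a sequence $f_i$ with
dense linear span, each $f_i$ having norm at most one and being $1$-Lipschitz
in $y$. The metric
$\rho(\mu,\nu):=\sum_{i\ge1}2^{-i}|\langle f_i,\mu-\nu\rangle|$ induces the
weak$^*$ topology on bounded sets, and
\begin{equation}\label{rho}
\rho(\delta_q,\delta_{q'})\le\|q-q'\|_1\,.
\end{equation}
Likewise we metrize the weak topology on bounded sets of $L^2$ by
$\sum_{i\ge 1}2^{-i}|\langle h_i,e-e'\rangle|$, with $h_i$ an orthonormal basis.

\medskip\noindent{\bf Systems of generalized Young measures.}
An element of $SGY([0,+\infty),\ol\Om;Y)$ is a family
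$\mu_{t_1\dots t_m}\in GY(\ol\Om;Y^m)$, indexed by the finite sequences
$0\le t_1<\dots<t_m$, which is \emph{compatible}: if $f$ does not depend on the
$i$th variable in $Y$, then $\langle f,\mu_{t_1\dots t_m}\rangle$ is unchanged
when $t_i$ and that variable are deleted. For every curve $q$ in $L^1(\Om;Y)$
the family $\delta_{(q(t_1),\dots,q(t_m))}$ is compatible, and compatibility is
preserved by weak$^*$ limits. The system is \emph{weakly$^*$ left-continuous} if
$\mu_{t'_1\dots t'_m}\wto\mu_{t_1\dots t_m}$ weakly$^*$ whenever $t_i'\to t_i$
with $t_i'\le t_i$.

\subsection{Mechanical preliminaries}
The hypotheses below are those of \cite{DDMM}.

\medskip\noindent{\bf The boundary conditions.}
Two cases are allowed. In the Dirichlet--Neumann case (DN) we set
$$
W:=\{v\in H^1(\Om;\R^d): v=0\ \ \hn\text{-a.e.\ on }\Ga_0\}\,.
$$
In the Dirichlet--Periodic case (DP) we have $\Om=(-\frac12,\frac12)^d$ and
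$\Ga_0=\partial\Om\cap\{|x_1|=\frac12\}$. The boundary and initial displacements
are then periodic in $x_2,\dots,x_d$, and we also require the elements of $W$ to
have equal traces on opposite faces $\{x_i=\pm\frac12\}$, $i\ge2$. In both cases
the equilibrated stresses form the closed subspace
$$
\Sigma:=\{\sigma\in L^2(\Om;\Ms):\langle\sigma,Ev\rangle=0
\text{ for every }v\in W\}\,.
$$
In case (DN) this is the weak form of $\dive\sigma=0$ with zero traction on
$\partial\Om\setminus\Ga_0$. In case (DP) it says that the periodic extension of
$\sigma$ is divergence free in the slab $\{|x_1|<\frac12\}$. (To continue it to
$\R^d$, as in the wording of \cite{DDMM}, solve the traction problem in the
adjacent slab and repeat with period $2$ in $x_1$. Only the values in $\Om$
matter.)

\medskip\noindent{\bf The elasticity tensor.}
The operator $\C\colon\Ms\to\Ms$ is symmetric and positive definite, and
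$\QQ(e):=\frac12\langle\C e,e\rangle$.

\medskip\noindent{\bf Admissible stresses and dissipation.}
Let $X:=\MD\times\R$, with generic point $y=(\xi,\theta)$. The set $K\subset X$
is a compact convex neighbourhood of the origin such that $(\sigma,\zeta)\in K$
implies $(0,\zeta)\in K$. Its projection onto $\R$ is $[-a_K,b_K]$. We put
$$
H(y):=\max_{\kappa\in K}\kappa\cdot y\,,\qquad
\HH(q):=\int_\Om H(q(x))\,dx\,.
$$

\medskip\noindent{\bf The softening potential.}
The function $V\in C^2(\R)$ satisfies $-M\le V''\le0$ and
$-b_K<V'(+\infty)\le V'(-\infty)<a_K$. We put $\V(z):=\int_\Om V(z(x))\,dx$.
The open segment from $(0,-a_K)$ to $(0,b_K)$ lies in the interior of $K$, and
the points $(0,-V'(z))$, $z\in\R$, stay in a compact part of it. So $K$ contains
a ball of fixed radius $c>0$ around each of them, which gives
\begin{equation}\label{coercive}
H(\xi,\theta)+V'(z)\,\theta\ge c\,|(\xi,\theta)|
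\qquad\text{for all }(\xi,\theta)\in X,\ z\in\R\,.
\end{equation}

\medskip\noindent{\bf The data.}
We fix $w\in H^1_{loc}([0,+\infty);H^1(\Om;\R^d))$, $u_0\in H^1(\Om;\R^d)$,
$e_0\in L^2(\Om;\Ms)$, and $q_0=(p_0,z_0)\in L^2(\Om;X)$, subject to
\begin{equation}\label{data}
Eu_0=e_0+p_0\,,\qquad u_0-w(0)\in W\,,\qquad \C e_0\in\Sigma\,.
\end{equation}
No stress constraint is imposed at $t=0$.

\section{The elastic problem}

We need two properties of the elastic response to a given plastic strain.

\begin{lemma}\label{elastic}
For every $w\in H^1(\Om;\R^d)$ and $p\in L^2(\Om;\MD)$ there is exactly one pair
$(u,e)\in H^1(\Om;\R^d)\times L^2(\Om;\Ms)$ with
$$
Eu=e+p\,,\qquad u-w\in W\,,\qquad \C e\in\Sigma\,.
$$
The maps $u=\mathcal U(w,p)$ and $e=\mathcal E(w,p)$ are linear and bounded.
\end{lemma}

\begin{proof}
The conditions say that $v:=u-w\in W$ solves
$\langle\C Ev,E\psi\rangle=\langle\C(p-Ew),E\psi\rangle$ for every $\psi\in W$.
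By (d) the Lax--Milgram lemma applies.
\end{proof}

The second property is a weak continuity with respect to the $L^1$ norm of the
plastic strain, valid when the elastic energy stays bounded.

\begin{lemma}\label{key}
Let $v_j\in W$ satisfy $Ev_j=e_j+g_j$, where $e_j$ is bounded in $L^2$,
$\C e_j\in\Sigma$, and $\|g_j\|_1\to0$. Then $v_j\to0$ in $L^1$ and $e_j\wto0$
weakly in $L^2$.
\end{lemma}

\begin{proof}
By (d) the sequence $v_j$ is bounded in $BD(\Om)$. By (a) we may assume that
$v_j\to v$ in $L^1$ and $e_j\wto e$ weakly in $L^2$, and we have to show that
$v$ and $e$ vanish.

We have $Ev_j\wto e$ weakly in $L^1$. Hence $Ev=e$, and $v\in H^1$ by (c).
Moreover $v_j\wto v$ weakly in the Banach space $\{v\in L^1:Ev\in L^1\}$, since
$v\mapsto(v,Ev)$ identifies it with a closed subspace of $L^1\times L^1$. On
this space the trace is bounded and linear by (b), hence weakly continuous.
Therefore $v\in W$. As $\C e\in\Sigma$, we get
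$2\QQ(e)=\langle\C e,Ev\rangle=0$. Thus $e=0$, and $v=0$ by (d).
\end{proof}

\section{Regularized evolution}

In this section $\e>0$ is fixed.

\begin{definition}\label{defviscous}
A \emph{solution of the $\e$-regularized evolution problem} is a function
$$
(u_\e,e_\e,q_\e)\in H^1_{loc}\big([0,+\infty);
H^1(\Om;\R^d)\times L^2(\Om;\Ms)\times L^2(\Om;X)\big)
$$
with initial value $(u_0,e_0,q_0)$ such that, writing
$$
q_\e=(p_\e,z_\e)\,,\qquad \sigma_\e:=\C e_\e\,,\qquad
\chi_\e:=\big((\sigma_\e)_D,-V'(z_\e)\big)\,,
$$
the following conditions hold:
\begin{itemize}
\item[(ev1)$_\e$] \emph{kinematic admissibility:}
$Eu_\e(t)=e_\e(t)+p_\e(t)$ and $u_\e(t)-w(t)\in W$ for every $t$;
\item[(ev2)$_\e$] \emph{equilibrium:} $\sigma_\e(t)\in\Sigma$ for every $t$;
\item[(ev3)$_\e$] \emph{regularized flow rule:}
$\e\dot q_\e(t)=\chi_\e(t)-P_K\chi_\e(t)$ a.e.\ in $\Om$, for a.e.\ $t$.
\end{itemize}
\end{definition}

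\begin{theorem}\label{viscous}
The $\e$-regularized evolution problem has a unique solution. It satisfies
$q_\e\in C^1([0,+\infty);L^2(\Om;X))$ and, for a.e.\ $t$,
\begin{equation}\label{energy}
\frac{d}{dt}\big(\QQ(e_\e)+\V(z_\e)\big)+\HH(\dot q_\e)+\e\|\dot q_\e\|_2^2
=\langle\sigma_\e,E\dot w\rangle\,.
\end{equation}
For every $T>0$ there is a constant $C_T$, independent of $\e$, such that
\begin{equation}\label{bounds}
\sup_{[0,T]}\big(\|u_\e\|_{BD}+\|e_\e\|_2+\|q_\e\|_1\big)
+\int_0^T\big(\|\dot q_\e\|_1+\e\|\dot q_\e\|_2^2\big)\,dt\le C_T\,.
\end{equation}
\end{theorem}

\begin{proof}
We drop the subscript $\e$.

\smallskip\noindent\emph{Step 1. Existence and uniqueness.}
By Lemma~\ref{elastic}, conditions (ev1)$_\e$ and (ev2)$_\e$ are equivalent to
$u=\mathcal U(w,p)$ and $e=\mathcal E(w,p)$. By \eqref{data} these formulas give
$u_0$ and $e_0$ at $t=0$. What remains is the Cauchy problem in $L^2(\Om;X)$
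$$
\dot q=\tfrac1\e(I-P_K)\big((\C\,\mathcal E(w(t),p))_D,-V'(z)\big)\,,
\qquad q(0)=q_0\,.
$$
The right-hand side is continuous in $t$ and, uniformly in $t$, globally
Lipschitz in $q=(p,z)$, because $P_K$ and $V'$ are Lipschitz. So there is a
unique global solution, of class $C^1$. The functions $u$ and $e$ are
$H^1_{loc}$ in time because $w$ and $p$ are.

\smallskip\noindent\emph{Step 2. The energy balance.}
By (ev3)$_\e$ the vector $\dot q$ is an outer normal to $K$ at $P_K\chi$. Hence
$H(\dot q)=P_K\chi\cdot\dot q=\chi\cdot\dot q-\e|\dot q|^2$, that is,
$$
\HH(\dot q)+\e\|\dot q\|_2^2=\langle\sigma,\dot p\rangle-\tfrac{d}{dt}\V(z)\,.
$$
Since $\dot u-\dot w\in W$ and $\sigma\in\Sigma$, we have
$\langle\sigma,\dot p\rangle=\langle\sigma,E\dot u-\dot e\rangle
=\langle\sigma,E\dot w\rangle-\frac{d}{dt}\QQ(e)$. This proves \eqref{energy}.

\smallskip\noindent\emph{Step 3. The bounds.}
By \eqref{coercive} and \eqref{energy},
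$$
\tfrac{d}{dt}\QQ(e)+c\,\|\dot q\|_1+\e\|\dot q\|_2^2
\le\langle\C e,E\dot w\rangle\le\QQ(e)+\QQ(E\dot w)\,.
$$
Gronwall's lemma bounds $\QQ(e)$ on $[0,T]$. Integration then bounds the
integral in \eqref{bounds}, and hence $\|q\|_1$. The bound on $u$ follows from
$Eu=e+p$ and from (d) applied to $u-w$.
\end{proof}

\section{Approximable quasistatic evolution}

We now let $\e$ tend to zero. Given a sequence $\e_k$, we write
$u_k,e_k,q_k,\dots$ for $u_{\e_k},e_{\e_k},q_{\e_k},\dots$

\subsection{Definition and properties}
The following notion is that of \cite[Definition~5.1]{DDMM}. As usual,
measurability of $BD(\Om)$-valued functions is meant in the weak$^*$ sense.

\begin{definition}\label{defapprox}
An \emph{approximable quasistatic evolution} is a triple
\begin{gather*}
u\in L^\infty_{loc}([0,+\infty);BD(\Om))\,,\qquad
e\in L^\infty_{loc}([0,+\infty);L^2(\Om;\Ms))\,,\\
\mu\in SGY([0,+\infty),\ol\Om;X)\,,
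\end{gather*}
with weakly$^*$ left-continuous components, which has the following property.
There are a positive sequence $\e_k\to0$ and a set $\Theta\subset[0,+\infty)$ of
full measure, containing $0$, such that
\begin{equation}\label{conv}
\begin{gathered}
u_k(t)\wto u(t)\ \text{ weakly$^*$ in }BD(\Om)\,,\qquad
e_k(t)\wto e(t)\ \text{ weakly in }L^2\,,\\
\delta_{(q_k(t_1),\dots,q_k(t_m))}\wto\mu_{t_1\dots t_m}
\ \text{ weakly$^*$ in }GY(\ol\Om;X^m)
\end{gathered}
\end{equation}
for every $t\in\Theta$ and all $t_1<\dots<t_m$ in $\Theta$.
\end{definition}

To state the properties of such a triple, set
$$
\{V\}(\theta,\eta):=\eta V(\theta/\eta)\,,\qquad
\{V'\}(\theta,\eta):=\eta V'(\theta/\eta)\qquad\text{for }\eta>0\,.
$$
For $\eta\le0$ set
$\{V\}(\theta,\eta):=\lim_{\lambda\to+\infty}V(\lambda\theta)/\lambda$ and
$\{V'\}(\theta,\eta):=0$. Both functions are one-homogeneous, and they are
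continuous because $V'$ has finite limits at $\pm\infty$. Let
$\sigma(t):=\C e(t)$, and define measures $p(t)$ and $\zeta(t)$ on $\ol\Om$ by
$$
\langle\phi,p(t)\rangle:=\langle\phi(x):\xi,\mu_t\rangle\,,\qquad
\langle\varphi,\zeta(t)\rangle:=
-\langle\varphi(x)\{V'\}(\theta,\eta),\mu_t\rangle
$$
for continuous $\phi$ and $\varphi$. Finally, let
$$
\mathcal D_H(\mu;0,T):=\sup_{0=t_0<\dots<t_m=T}
\Big\langle\sum_{i=1}^mH(y_i-y_{i-1}),\mu_{t_0\dots t_m}\Big\rangle\,.
$$

\begin{theorem}\label{properties}
Every approximable quasistatic evolution satisfies, for all $t,T>0$:
\begin{itemize}
\item[(ev1)] \emph{weak kinematic admissibility:} $Eu(t)=e(t)+p(t)$ in $\Om$,
and $p(t)=(w(t)-u(t))\odot n\,\hn$ on the interior of $\Ga_0$ relative to
$\partial\Om$;
\item[(ev2)] \emph{equilibrium:} $\sigma(t)\in\Sigma$;
\item[(ev3)] \emph{stress constraint:} $\zeta(t)\in L^\infty(\Om)$ and
$(\sigma(t)_D,\zeta(t))\in K$ a.e.\ in $\Om$;
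\item[(ev4)] \emph{energy inequality:}
$$
\QQ(e(T))+\mathcal D_H(\mu;0,T)+\langle\{V\},\mu_T\rangle
\le\QQ(e_0)+\V(z_0)+\int_0^T\langle\sigma,E\dot w\rangle\,dt\,.
$$
\end{itemize}
\end{theorem}

The proof is given after that of the main theorem, which does not depend on it.

\subsection{The existence result}

\begin{theorem}\label{main}
Let the data satisfy \eqref{data}. Then an approximable quasistatic evolution
exists. More precisely, every positive sequence $\e_k\to0$ has a subsequence
along which \eqref{conv} holds for some approximable quasistatic evolution, with
$[0,+\infty)\setminus\Theta$ at most countable.
\end{theorem}

\begin{proof}
\emph{Step 1. Rescaling.}
The function
$$
\ell_k(t):=t+\int_0^t\|\dot q_k(t')\|_1\,dt'
$$
is an increasing homeomorphism of $[0,+\infty)$, and $t\le\ell_k(t)\le t+C_t$ by
\eqref{bounds}. Let $\tau_k$ be its inverse, and let a hat denote composition
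with $\tau_k$, so that $\hat q_k=q_k\circ\tau_k$, $\hat w_k=w\circ\tau_k$, and
so on. Then $\tau_k(s)\le s$ and
\begin{equation}\label{lip}
|\tau_k(s)-\tau_k(s')|+\|\hat q_k(s)-\hat q_k(s')\|_1\le|s-s'|\,.
\end{equation}
For $m\ge1$ and $(s_1,\dots,s_m)\in[0,+\infty)^m$ put
$$
\hat\mu^k_{s_1\dots s_m}:=\delta_{(\hat q_k(s_1),\dots,\hat q_k(s_m))}\,.
$$

\smallskip\noindent\emph{Step 2. Compactness.}
Fix $S>0$ and $m$, and let the rescaled times vary in $[0,S]$. By
\eqref{bounds} the maps $\tau_k$, $\hat u_k$, $\hat e_k$, $\hat\mu^k$ take
values in closed balls of $\R$, $BD(\Om)$, $L^2$, $GY(\ol\Om;X^m)$ that do not
depend on $k$. These balls are compact for the usual distance, the $L^1$
distance, the weak metric, and $\rho$, respectively.

The maps $\tau_k$ and $\hat\mu^k$ are equi-Lipschitz by \eqref{lip} and
\eqref{rho}. To see that $\hat u_k$ and $\hat e_k$ are equicontinuous, take any
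indices $k_j$ and any $s_j,s_j'\in[0,S]$ with $|s_j-s_j'|\to0$. Write
$\Delta_ju:=\hat u_{k_j}(s_j)-\hat u_{k_j}(s_j')$, and similarly for $e$, $p$,
and $w$. By (ev1)$_\e$ and (ev2)$_\e$,
$$
\Delta_ju-\Delta_jw\in W\,,\qquad
E(\Delta_ju-\Delta_jw)=\Delta_je+(\Delta_jp-E\Delta_jw)\,,\qquad
\C\Delta_je\in\Sigma\,.
$$
Here $\Delta_je$ is bounded in $L^2$. By \eqref{lip} and the uniform continuity
of $w$ on $[0,S]$, we have $\Delta_jp\to0$ in $L^1$ and $\Delta_jw\to0$ in
$H^1$. Lemma~\ref{key} gives $\Delta_ju\to0$ in $L^1$ and $\Delta_je\wto0$ in
$L^2$, which is the required equicontinuity.

Apply the Arzel\`a--Ascoli theorem, with a diagonal argument in the integers $S$
and $m$. Along a subsequence,
\begin{equation}\label{AA}
\tau_k\to\tau\,,\qquad \hat u_k\to\hat u\,,\qquad \hat e_k\to\hat e\,,\qquad
\hat\mu^k\to\hat\mu\ \text{ for every }m\,,
\end{equation}
locally uniformly in the above metrics. The limits are continuous in these
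metrics and locally bounded in norm. The function $\tau$ is nondecreasing, and
$\tau(0)=0$.

\smallskip\noindent\emph{Step 3. Return to the original time.}
Fix $t\ge0$. The sequence $\ell_k(t)$ is bounded and $\tau_k(\ell_k(t))=t$. By
\eqref{AA} all its cluster points lie in $I_t:=\tau^{-1}(\{t\})$, which is
therefore a nonempty closed interval. Put $\ell(t):=\min I_t$. The function
$\ell$ is strictly increasing. It is left-continuous, because
$\ell(t-)\le\ell(t)$ and $\tau(\ell(t-))=t$ for $t>0$. Define
$$
u(t):=\hat u(\ell(t))\,,\qquad e(t):=\hat e(\ell(t))\,,\qquad
\mu_{t_1\dots t_m}:=\hat\mu_{\ell(t_1)\dots\ell(t_m)}\,.
$$
These maps are locally bounded and weakly$^*$ left-continuous, hence measurable.
The family $\mu$ is compatible, being the weak$^*$ limit of the families
associated with the curves $\hat q_k\circ\ell$.

Let $\Theta$ consist of $0$ and of the times $t$ for which $I_t$ is a single
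point. Since the intervals $I_t$ are disjoint, the complement of $\Theta$ is at
most countable. For $t\in\Theta$ we have $\ell_k(t)\to\ell(t)$: for $t=0$ both
sides vanish, and otherwise $\ell(t)$ is the only possible cluster point. As
$$
u_k(t)=\hat u_k(\ell_k(t))\,,\quad e_k(t)=\hat e_k(\ell_k(t))\,,\quad
\delta_{(q_k(t_1),\dots,q_k(t_m))}=\hat\mu^k_{\ell_k(t_1)\dots\ell_k(t_m)}\,,
$$
the locally uniform convergence \eqref{AA} gives \eqref{conv}.
\end{proof}

\subsection{Proof of the properties}

\begin{proof}[Proof of Theorem~\ref{properties}]
Apply the preceding construction to the sequence $\e_k$ of
Definition~\ref{defapprox}. The resulting triple agrees with the given one on a
set of times of full measure containing $0$, hence everywhere by left
continuity. For \emph{every} $t\ge0$ put $t^k:=\tau_k(\ell(t))$. The map
$t\mapsto t^k$ is increasing and fixes $0$, and \eqref{AA} gives
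\begin{equation}\label{all}
\begin{gathered}
t^k\to t\,,\qquad u_k(t^k)\to u(t)\text{ in }L^1\,,\qquad
e_k(t^k)\wto e(t)\text{ in }L^2\,,\\
\delta_{(q_k(t_1^k),\dots,q_k(t_m^k))}\wto\mu_{t_1\dots t_m}\,.
\end{gathered}
\end{equation}
In particular $p_k(t^k)\wto p(t)$ and $-V'(z_k(t^k))\wto\zeta(t)$ weakly$^*$ as
measures on $\ol\Om$. Condition (ev2) follows at once, since $\Sigma$ is weakly
closed.

To prove (ev1), let $\phi\in C^1(\ol\Om;\Ms)$ vanish on
$\partial\Om\setminus\Ga_0$. By (ev1)$_\e$, at time $t^k$ we have
$\langle\phi,e_k+p_k-Ew\rangle=-\langle\dive\phi,u_k-w\rangle$. Passing to the
limit and using (b), we obtain at time $t$
$$
\int_{\ol\Om}\phi:dp=\int_\Om\phi:d(Eu-e)
+\int_{\partial\Om}\phi:\big((w-u)\odot n\big)\,d\hn\,.
$$
This identifies $p(t)$ on the union of $\Om$ and the relative interior of
$\Ga_0$, which is open in $\ol\Om$.

For (ev3), note that $|\zeta(t)|\le\sup|V'|$, because the same bound holds for
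$V'(z_k)$. Hence $\chi:=(\sigma_D,\zeta)$ is weakly left-continuous in $L^2$,
and $\chi_k(t)\wto\chi(t)$ weakly in $L^2$ for $t\in\Theta$. By (ev3)$_\e$ and
\eqref{bounds},
$$
\int_0^T\|\chi_k-P_K\chi_k\|_2^2\,dt\le\e_kC_T\to0\,.
$$
By Fatou's lemma, for a.e.\ $t$ a subsequence of $P_K\chi_k(t)$ converges weakly
to $\chi(t)$. The $K$-valued functions form a weakly closed subset of $L^2$. So
(ev3) holds for a.e.\ $t$, and then for every $t>0$ by left continuity.

For (ev4), fix $0=t_0<\dots<t_m=T$. Integrate \eqref{energy} over $[0,T^k]$,
drop the viscous term, and apply Jensen's inequality on each interval
$[t_{i-1}^k,t_i^k]$. This gives
\begin{multline*}
\QQ(e_k(T^k))+\sum_{i=1}^m\HH\big(q_k(t_i^k)-q_k(t_{i-1}^k)\big)
+\V(z_k(T^k))\\
\le\QQ(e_0)+\V(z_0)+\int_0^{T^k}\langle\sigma_k,E\dot w\rangle\,dt\,.
\end{multline*}
By \eqref{all} the second and third terms tend to
$\langle\sum_iH(y_i-y_{i-1}),\mu_{t_0\dots t_m}\rangle$ and
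$\langle\{V\},\mu_T\rangle$. The first term is weakly lower semicontinuous. The
integral converges by \eqref{conv}, \eqref{bounds}, and dominated convergence.
Taking the supremum over all subdivisions gives (ev4).
\end{proof}

\begin{remark}\label{edge}
In \cite[Theorem~5.4]{DDMM} the boundary condition in (ev1) is stated on all of
$\Ga_0$. This agrees with our statement when $\Ga_0$ is also relatively open,
for instance if $\Ga_0=\partial\Om$ or $d=1$. The proof there invokes
\cite[Lemma~2.1]{DDM}, a closure result for a relatively \emph{open} Dirichlet
part, and that result does not extend to closed sets.

Indeed, let $d=2$ and $w=0$, and suppose that near the origin $\Om=\{x_2>0\}$
and $\Ga_0=\{x_1\le0=x_2\}$. Take $\varphi\in C_c^\infty(\{x_1>0\})$ with
$\int\varphi(x_1,0)\,dx_1=1$, and put
$$
U:=\big(\partial_2(x_2\varphi),-\partial_1(x_2\varphi)\big)\,,\qquad
u_j(x):=jU(jx)\,,\qquad e_j:=0\,,\qquad p_j:=Eu_j\,.
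$$
For large $j$ these triples are admissible. We have $u_j\to0$ in $L^1$, but
$p_j$ converges weakly$^*$ on $\ol\Om$ to $-(1,0)\odot(0,1)$ times the Dirac mass
at the point $0\in\Ga_0$. These triples are not viscous solutions, and we do not
decide whether viscous solutions can concentrate in this way.

Theorem~\ref{main} is unaffected, since its proof does not use (ev1). It holds
for every closed $\Ga_0$ of positive measure, even one with empty relative
interior.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} Alibert J.J., Bouchitt\'e G.: Non-uniform integrability and
generalized Young measures. \emph{J. Convex Anal.} {\bf 4} (1997), 129--147.

\bibitem{Bab} Babadjian J.-F.: Traces of functions of bounded deformation.
\emph{Indiana Univ. Math. J.} {\bf 64} (2015), 1271--1290.

\bibitem{Cia} Ciarlet P.G.: \emph{Mathematical elasticity. Vol.~I.}
North-Holland, Amsterdam, 1988.

\bibitem{DDM} Dal Maso G., DeSimone A., Mora M.G.: Quasistatic evolution
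problems for linearly elastic--perfectly plastic materials.
\emph{Arch. Ration. Mech. Anal.} {\bf 180} (2006), 237--291.

\bibitem{DDMM-Y} Dal Maso G., DeSimone A., Mora M.G., Morini M.: Time-dependent
systems of generalized Young measures. \emph{Netw. Heterog. Media} {\bf 2}
(2007), 1--36.

\bibitem{DDMM} Dal Maso G., DeSimone A., Mora M.G., Morini M.: A vanishing
viscosity approach to quasistatic evolution in plasticity with softening.
\emph{Arch. Ration. Mech. Anal.} {\bf 189} (2008), 469--544. Statements and
numbering refer to the June 2006 preprint, arXiv:math/0606718.

\bibitem{DDS1} Dal Maso G., DeSimone A., Solombrino F.: Quasistatic evolution
for Cam-Clay plasticity: a weak formulation via viscoplastic regularization and
time rescaling. \emph{Calc. Var. Partial Differential Equations} {\bf 40}
(2011), 125--181.

\bibitem{DDS2} Dal Maso G., DeSimone A., Solombrino F.: Quasistatic evolution
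for Cam-Clay plasticity: properties of the viscosity solution.
\emph{Calc. Var. Partial Differential Equations} {\bf 44} (2012), 495--541.

\bibitem{DM} DiPerna R.J., Majda A.J.: Oscillations and concentrations in weak
solutions of the incompressible fluid equations. \emph{Comm. Math. Phys.}
{\bf 108} (1987), 667--689.

\bibitem{EM} Efendiev M., Mielke A.: On the rate-independent limit of systems
with dry friction and small viscosity. \emph{J. Convex Anal.} {\bf 13} (2006),
151--167.

\bibitem{GS} Geymonat G., Suquet P.: Functional spaces for Norton--Hoff
materials. \emph{Math. Methods Appl. Sci.} {\bf 8} (1986), 206--222.

\bibitem{IS} Ionescu I.R., Sofonea M.: Quasistatic processes for
elastic-viscoplastic materials. \emph{Quart. Appl. Math.} {\bf 46} (1988),
229--243.

\bibitem{MRS} Mielke A., Rossi R., Savar\'e G.: BV solutions and viscosity
approximations of rate-independent systems. \emph{ESAIM Control Optim. Calc.
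Var.} {\bf 18} (2012), 36--80.

\bibitem{Tem} Temam R.: \emph{Mathematical problems in plasticity.}
Gauthier-Villars, Paris, 1985.

\end{thebibliography}

\end{document}
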